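\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\area}{Area}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bp}{\mathbf{p}}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title[Invariance of the DGA of a Legendrian graph]{A short proof of invariance for the Chekanov--Eliashberg algebra of a Legendrian graph}
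\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An and Bae associated a differential graded algebra to a Legendrian graph in the standard contact three-space, and proved that it is invariant up to generalized stable-tame isomorphism. We give a short, self-contained proof of this result over the integers. The two sides of a Reidemeister move are merged into one graph with two additional trivalent vertices, and the equation $\partial^2=0$ for that graph yields the required chain map. One argument covers all the moves, including those which do not involve a vertex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The differential graded algebra (DGA) of Chekanov \cite{Chekanov} and Eliashberg \cite{Eliashberg} is a basic invariant of Legendrian links in $\RR^3$. It is generated by the crossings of the Lagrangian projection, and its differential counts immersed polygons. Signs were introduced in \cite{ENS}, and links passing through one-handles were treated in \cite{EN}.

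An and Bae \cite{AB} extended the construction to Legendrian graphs. Each vertex contributes infinitely many generators, which form a \emph{peripheral structure}. A strand passing an $m$-valent vertex creates $m$ crossings, and this is accounted for by a \emph{generalized stabilization}. The purpose of this article is to give a simpler proof of their main result, which has two parts.

\begin{bigtheorem}[Theorem~\ref{thm:DGA}; {\cite[Theorem 1]{AB}}]\label{big:DGA}
The disk count for a Legendrian graph with potential $\cL$ defines a DGA $\cA_\cL$ over $\ZZ$, with a canonical collection $\cP_\cL$ of peripheral structures.
\end{bigtheorem}

\begin{bigtheorem}[Theorem~\ref{thm:invariance}; {\cite[Theorem 2]{AB}}]\label{big:invariance}
Legendrian Reidemeister moves preserve the generalized stable-tame isomorphism class of $(\cA_\cL,\cP_\cL)$, and hence the homology $H_*(\cA_\cL)$.
\end{bigtheorem}

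The main difficulty is to construct a chain map between the DGAs on the two sides of a move. For the move at a vertex, this is done in \cite[Section 5 and Appendix B]{AB} with \emph{hybrid disks}. Hybrid disks and pairs of degree one are sorted into eleven classes, and the chain map equation is extracted from a graph of operations between the classes. For the other moves the reader is referred to Chekanov's separate arguments.

Here the chain map equation is deduced from Theorem~\ref{big:DGA}. Every move replaces an arc by a nearby arc with the same ends. Keeping both arcs, we obtain another Legendrian graph. Its differential $\hat\partial$ contains the two original differentials as well as a map between them, and a short calculation with derivations turns $\hat\partial^2=0$ into the chain map equation. Thus no second analysis of degenerating disks is needed.

There are two further simplifications. The map runs from the diagram with fewer crossings to the one with more, so an explicit formula extends it to a tame isomorphism on the stabilization. Also, we prove $\partial^2=0$ by evaluating one finite sum in two ways, with a single formula for all signs. We use the definitions of \cite{AB}, with one sign corrected in Definition~\ref{def:stabilization}, but none of its lemmas, and we do not use invariance for links.

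Several ingredients come from earlier work. The union of the two diagrams appears in \cite[Section 5.3]{AB}, where it is noted that it is a graph with tangent half-edges; its DGA is not used there. Our map is a form of the hybrid disk count, taken in the opposite direction. Lemma~\ref{lem:contraction} is a matrix form of the contraction in \cite[Section 3.2]{AB}. Slit disks go back to \cite{Chekanov}, their degenerations at vertices are in \cite[Appendix A]{AB}, and the use of oriented strands to control signs follows \cite{ENS,Ng}. Reading a morphism from the differential of an auxiliary Legendrian is familiar from \cite{EK,PR}, where that Legendrian is a surface. The twisted derivations are those of DGA homotopies \cite{Kalman}, which are related to parallel copies of a knot in \cite[Section 5.3]{NRSSZ}.

We know of no other proof of Theorem~\ref{big:invariance}. The later papers \cite{ABK,ABS} build on \cite{AB}. Asplund and Ekholm \cite{AE} define related invariants in all dimensions by holomorphic curves, and the recent combinatorial theory of Eagles and Rong \cite{ER} for convex surfaces follows Chekanov's method of proof.

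\subsection*{Summary of the Paper}
Section~\ref{sec:preliminaries} fixes the conventions, and Section~\ref{sec:algebra} contains the algebra of generalized stabilizations. The DGA is defined in Section~\ref{sec:DGA}, and its invariance is proved in Section~\ref{sec:invariance}. In Appendix~\ref{sec:slit} we prove $\partial^2=0$.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{Conventions}
A DGA is a free unital $\ZZ$-graded algebra over $\ZZ$ on a chosen set of generators, with a differential of degree $-1$. For homogeneous $u$ put $\bar u\coloneqq(-1)^{|u|-1}u$. We extend this involution linearly and apply it to matrices entrywise. Then
\[
\bar 1=-1,\qquad \bar{uw}=-\bar u\,\bar w,\qquad \partial\bar u=-\bar{\partial u},\qquad
\partial(uw)=(\partial u)w-\bar u\,\partial w.
\]

We use the contact form $dz-y\,dx$. The map $(x,y,z)\mapsto(x,y,2z-xy)$ carries this model to the rotationally symmetric one of \cite{AB} without changing any diagram.

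\subsection{Legendrian graphs and Reidemeister moves}
A \emph{Legendrian graph} $\Lambda\subset\RR^3$ is an embedded finite graph without isolated vertices whose edges are smooth Legendrian arcs. Its \emph{diagram} $\sL$ is its projection to the $xy$-plane. It is \emph{regular} if the projection has only finitely many multiple points, all of them transverse double points away from the vertices. These are the \emph{crossings}.

The crossings and vertices are the \emph{nodes}, and they cut $\sL$ into \emph{segments}. The diagram cuts a small neighborhood of any of its points into \emph{sectors}, called \emph{quadrants} at a crossing. At an $m$-valent vertex we number the half-edges $h_i$ clockwise, with $i\in\ZZ$ and $h_{i+m}=h_i$.

In \cite{AB} the half-edges at a vertex are required to have distinct directions. We impose this during isotopies, but not in the construction of the DGA, where a sector may have angle zero.

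A \emph{Reidemeister move} is a Legendrian isotopy which is regular except at one moment, when it passes transversally through one of the following singularities of the diagram:
\begin{itemize}
\item[(II)] a quadratic tangency of two strands;
\item[(III)] a triple point of pairwise transverse strands;
\item[(IV)] a strand lying over or under a vertex, all of whose half-edges point to the same side of the strand.
\end{itemize}
These are the moves of \cite[Section 2.4]{AB}. The remaining moves $(0_a)$ and $(0_b)$ there are isotopies through regular graphs in our sense. By general position, moves and regular isotopies generate Legendrian isotopy. (If a strand passes a vertex with half-edges on both sides, first bend the half-edges to one side very near the vertex. The passage then consists of moves (II) and (IV).)

\subsection{Maslov potentials}
A \emph{potential} $\theta$ is a choice, on each edge, of a continuous real function such that $e^{i\theta}$ is tangent to the projected edge. We orient the edge by $e^{i\theta}$. Potentials are carried along isotopies by continuity, and we write $\cL=(\Lambda,\theta)$.

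The Maslov potential of \cite[Section 2.5]{AB} assigns to a half-edge the integer nearest to $-\theta/\pi$. A potential with values in a finite cyclic group lifts to $\ZZ$ edge by edge. That case therefore follows from ours by reducing degrees, the signs being those of the lift.

\section{Generalized stable tame isomorphisms}\label{sec:algebra}
\subsection{Peripheral structures}
\begin{definition}
A \emph{peripheral structure} $\bp$ of valency $m\ge1$ in a DGA $\cA$ is a family of elements $v_{ij}=v_{i+m,j+m}$, indexed by integers $i<j$, such that
\begin{equation}\label{eq:vertex}
\partial v_{ij}=\delta_{j-i,m}+\sum_{i<k<j}\bar v_{ik}v_{kj}.
\end{equation}
Here $|v_{ij}|=\mu_j-\mu_i-1$ for some integers $\mu_i$ with $\mu_{i+m}=\mu_i+2$. We put $v_{ij}=0$ for $i\ge j$. The \emph{distinguished} structure $\bp_\emptyset$ has $m=2$, $\mu_i=i$, $v_{i,i+1}=1$, and all other $v_{ij}=0$.
\end{definition}

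Equivalently, $\bp$ is a morphism from the internal DGA of \cite{EN}. In the notation of \cite{AB}, our $v_{i,i+\ell}$ is $\bp(\rho_{i,\ell})$.

We consider pairs $(\cA,\cP)$, where $\cP$ is a collection of peripheral structures containing $\bp_\emptyset$. An \emph{elementary substitution} replaces one generator $g$ by $\pm g+u$, where $u$ has the same degree and does not involve $g$.\footnote{Allowing the sign does not change the equivalence relation defined below. After a stabilization there is a second generator of degree $|g|$, and $GL_2(\ZZ)$ is generated by transvections and the transposition.} A DGA isomorphism of pairs is \emph{tame} if it matches the collections and, after relabeling generators, is a finite composition of elementary substitutions.

\begin{lemma}\label{lem:tame}
Let $\Phi$ be a DGA morphism which matches the collections, and let $g\mapsto g'$ be a bijection of generators. Suppose that $\Phi(g)=g'$ except for $g=g_1,\dots,g_n$, and that $\Phi(g_r)=\pm g_r'+u_r$, where $u_r$ involves none of $g'_r,\dots,g'_n$. Then $\Phi$ is a tame isomorphism.
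\end{lemma}
\begin{proof}
Identify $g$ with $g'$, and let $\Phi_r$ be the substitution $g_r\mapsto\Phi(g_r)$. Then $\Phi=\Phi_n\circ\dots\circ\Phi_1$.
\end{proof}

\subsection{Generalized stabilizations}
Fix a peripheral structure $\bp$ and a set $J$ of $m$ consecutive integers. By \eqref{eq:vertex}, the matrices $V\coloneqq(v_{ij})_{i,j\in J}$ and $W\coloneqq(v_{i,j+m})_{i,j\in J}$ satisfy
\begin{equation}\label{eq:VW}
\partial V=\bar VV,\qquad \partial W=1+\bar VW+\bar WV.
\end{equation}
For vectors indexed by $J$, define
\[
\nabla c\coloneqq\partial\bar c-cV\quad\text{if $c$ is a row},\qquad
\nabla c\coloneqq\partial c-Vc\quad\text{if $c$ is a column}.
\]

\begin{definition}\label{def:stabilization}
Let $\bp\in\cP$ and $n\in\ZZ$. The \emph{generalized stabilization} $S^\pm_J\cA$ is obtained by freely adjoining generators $e=(e_j)_{j\in J}$ of degrees $n\pm\mu_j$, with differential determined by $\nabla e=0$. Here $e$ is a row for $S^+$ and a column for $S^-$.\footnote{In the arXiv text of \cite[Section 3.2]{AB}, the formula for $S^-$ carries the same factor $(-1)^{|e_j|-1}$ as the formula for $S^+$. This factor must be omitted: with it, $\partial^2\ne0$ at a trivalent vertex when the middle generator has even degree.} The collection $\cP$ is retained. Two pairs are \emph{generalized stable-tame isomorphic} if they become tame isomorphic after finitely many generalized stabilizations of each.
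\end{definition}

The first equation of \eqref{eq:VW} gives $\partial^2e=0$. For $\bp_\emptyset$ we obtain an \emph{ordinary} stabilization, which adjoins a generator and its differential. Stabilizations commute with each other and with tame isomorphisms, so the definition gives an equivalence relation.

\begin{lemma}\label{lem:contraction}
For a row $d$ the following are equivalent:
\[
d=\nabla c\text{ for some }c;\qquad \partial d=\bar dV;\qquad d=\nabla(d\,\bar W).
\]
For a column $d$ the following are equivalent:
\[
d=\nabla c\text{ for some }c;\qquad \partial d=\bar Vd;\qquad d=\nabla(\bar Wd).
\]
\end{lemma}
\begin{proof}
If $d=\nabla c$, then $\partial d=(-\partial c+\bar c\,\bar V)V=\bar dV$ for rows, and $\partial d=\bar V(\partial c-Vc)=\bar Vd$ for columns. These equations and \eqref{eq:VW} give, respectively,
\begin{align*}
\nabla(d\,\bar W)&=-d\,\bar VW+d(1+\bar VW+\bar WV)-d\,\bar WV=d,\\
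\nabla(\bar Wd)&=(1+V\bar W+W\bar V)d-W\bar Vd-V\bar Wd=d.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:extension}
Let $\Phi:\cA\to\cB$ be a DGA morphism, and equip $\cB$ with the image of $\bp$. Let $c$ be a row or column in $\cB$ with the same degrees as $e$. Then $\Phi$ extends to a DGA morphism on $S^+_J\cA$ or $S^-_J\cA$, respectively, by
\[
e\mapsto c-(\nabla c)\bar W\qquad\text{or}\qquad e\mapsto c-\bar W\,\nabla c.
\]
\end{corollary}
\begin{proof}
By the lemma, $\nabla$ annihilates the image of $e$.
\end{proof}

In \cite{AB} one particular set $J$ is used for each sign. This makes no difference.

\begin{proposition}\label{prop:window}
Shifting $J$ by one changes $S_J^\pm\cA$ only by ordinary stabilizations and tame isomorphisms.
\end{proposition}
\begin{proof}
Say $J=\{1,\dots,m\}$. In $S_J^+\cA$, the first entry $y$ of $eW$ satisfies $\partial y=-\bar e_1$ by \eqref{eq:VW}. After an ordinary stabilization and a substitution, we have two new generators $e_{m+1}$ and $u=\partial\bar e_{m+1}-y$. Since $\partial u=\bar e_1$, the subalgebra $\cA\langle u,e_1\rangle$ is an ordinary stabilization of $\cA$. With respect to $J+1$, the row $c=(e_2,\dots,e_{m+1})$ has
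\[
(\nabla c)_k=e_1v_{1k}+\delta_{k,m+1}u\in\cA\langle u,e_1\rangle.
\]
By Corollary~\ref{cor:extension} and Lemma~\ref{lem:tame}, the whole algebra is tame isomorphic to $S^+_{J+1}(\cA\langle u,e_1\rangle)$.

In $S_J^-\cA$, the last entry $y$ of $We$ satisfies $\partial y=e_m$. Adjoin $e_0$ and $u=\partial e_0-y$, and argue in the same way with $\cA\langle u,e_m\rangle$ and the column $(e_0,\dots,e_{m-1})$.
\end{proof}

\begin{proposition}\label{prop:homology}
The inclusion $\cA\to S_J^\pm\cA$ induces an isomorphism in homology.
\end{proposition}
\begin{proof}
As a complex, $S_J^+\cA=\bigoplus_{k\ge0}\cA\otimes M^{\otimes k}$, where $M=\bigoplus_je_j\cA$. If $ed\in M$ is a cycle, then $\partial d=\bar Vd$. Hence $d=\nabla c$ by Lemma~\ref{lem:contraction}, and $ed=-\partial(\bar ec)$. Similarly, $S_J^-\cA=\bigoplus_{k\ge0}M^{\otimes k}\otimes\cA$ with $M=\bigoplus_j\cA e_j$. A cycle $de$ has $\partial d=\bar dV$, so $d=\nabla c$ and $de=\partial(\bar ce)$. In both cases $M$ is an acyclic complex of free abelian groups, and the K\"unneth formula applies.
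\end{proof}

\section{The DGA of a Legendrian graph with potential}\label{sec:DGA}
Let $\cL$ be a regular Legendrian graph with potential, possibly with tangent half-edges.

\begin{theorem}\label{thm:DGA}
The construction below defines a DGA $\cA_\cL$. The generators at each vertex form a peripheral structure, and these together with $\bp_\emptyset$ form the collection $\cP_\cL$.
\end{theorem}

\subsection{Generators and gradings}
The generators of $\cA_\cL$ are the crossings and, for each $m$-valent vertex $v$, symbols $v_{ij}=v_{i+m,j+m}$ with $i<j$. Each generator $g$ has a source $s(g)$, a target $t(g)$, an angle $\angle g$ and an action $z(g)$.
\begin{enumerate}
\item For a crossing, the source is the overstrand and the target is the understrand. The action is their difference in height. A quadrant is \emph{positive} if it extends counterclockwise from the overstrand to the understrand, and \emph{negative} otherwise. The angle $\angle g$ is that of a negative quadrant.
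\item For $v_{ij}$, the source is $h_i$, the target is $h_j$, and the action is $0$. The angle is the total angle of the $j-i$ sectors which follow $h_i$ clockwise.
\end{enumerate}
The action of a word is the sum of the actions of its letters. The degree of $g$ is the integer defined by
\begin{equation}\label{eq:degree}
\pi|g|=\theta_{t(g)}-\theta_{s(g)}+\angle g-\pi,
\end{equation}
where the potentials are evaluated at the node of $g$. This is the grading of \cite[Section 4.2]{AB}, written in terms of $\theta$. Note that $|v_{ij}|=|v_{ik}|+|v_{kj}|+1$ and $|v_{i,i+m}|=1$, so the degrees at a vertex have the form required of a peripheral structure.

\subsection{Admissible disks}
A \emph{disk} is a map $f:(D^2,\partial D^2)\to(\RR^2,\sL)$, up to reparametrization, which is an orientation-preserving local embedding except at finitely many boundary points. Near each of these, $f$ is required to sweep through finitely many consecutive sectors. A boundary point is \emph{flat} if it covers one sector at a point of $\sL$ which is not a node, or two quadrants at a crossing. All other boundary points are \emph{corners}. The corners cut the counterclockwise boundary into \emph{sides}.

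A corner which covers a single quadrant is \emph{positive} or \emph{negative} according to that quadrant, and is labeled by the crossing. A corner at a vertex is labeled by the generator $v_{ij}$ whose sectors it covers. At a negative corner or a vertex corner $g$, the boundary arrives along $s(g)$ and leaves along $t(g)$. At a positive corner it does the opposite.

\begin{definition}
A disk is \emph{admissible} if it has one positive corner, and each other corner is negative or lies at a vertex. Its \emph{word} $g_1\cdots g_n$ lists the other corners counterclockwise from the positive one.
\end{definition}

These are the regular admissible disks of degree one in \cite{AB}. For later use, fix a \emph{midpoint} in each segment.

\begin{lemma}\label{lem:stokes}
The area of a disk is the sum of the jumps of $z$ at its corners. In particular, every disk has an upward jump, and an admissible disk $f$ with positive corner $a$ and word $w$ satisfies
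\begin{equation}\label{eq:stokes}
z(a)-z(w)=\area(f)>0.
\end{equation}
Below a given area, there are only finitely many disks whose corners lie over nodes and midpoints.
\end{lemma}
\begin{proof}
The area is $-\oint y\,dx$, and $dz=y\,dx$ along the sides. This gives the first claims. The image of a disk lies in the convex hull of $\sL$. Triangulate a large square so that $\sL$ is a subcomplex, with the nodes and midpoints among the vertices. The triangulation lifts to the domain of the disk. A bound on the area bounds the number of triangles, and these can be glued in only finitely many ways.
\end{proof}

Give each side of a disk a sign $\sigma=\pm1$, according to whether it follows the orientation of its edge.

\begin{lemma}\label{lem:degree}
Let $\sigma$ and $\sigma'$ be the signs of the sides arriving at and leaving a corner labeled $g$. Then
\begin{equation}\label{eq:parity}
\sigma\sigma'=\begin{cases}(-1)^{|g|}&\text{at a negative corner or a vertex corner},\\(-1)^{|g|-1}&\text{at a positive corner}.\end{cases}
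\end{equation}
Moreover, an admissible disk with positive corner $a$ and word $w$ has $|w|=|a|-1$.
\end{lemma}
\begin{proof}
The boundary turns by $\pi-\angle g$ at a negative corner or a vertex corner, and by $\angle g$ at a positive corner. By \eqref{eq:degree}, this turn minus the jump of $\theta$ equals $-\pi|g|$ in the first case and $\pi(|g|+1)$ in the second. Since the direction of a side is $\sigma e^{i\theta}$, we get \eqref{eq:parity}. Along a side the turning equals the change of $\theta$. Around the whole boundary the turning is $2\pi$ and the change of $\theta$ is zero, so $2=|a|+1-|w|$.
\end{proof}

\subsection{The differential}
At each crossing $c$ choose one side of the understrand. The two quadrants on that side have \emph{orientation sign} $+1$, and the other two have orientation sign $(-1)^{|c|-1}$. For an admissible disk $f$, let $P(f)$ be its word multiplied by the orientation signs of its positive and negative corners. Define $\partial$ on vertex generators by \eqref{eq:vertex}, on a crossing $a$ by
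\[
\partial a\coloneqq\sum_{\substack{f\text{ admissible with}\\\text{positive corner }a}}P(f),
\]
and on words by the Leibniz rule. Choosing the other side at $c$ amounts to the substitution $c\mapsto\bar c$. This is the differential of \cite[Section 4.5]{AB}, where the terms of \eqref{eq:vertex} are drawn as infinitesimal disks.

\begin{proof}[Proof of Theorem~\ref{thm:DGA}]
By Lemmas~\ref{lem:stokes} and \ref{lem:degree}, $\partial$ is well defined and has degree $-1$. At a vertex, let $Y=(v_{ij})_{i,j\in\ZZ}$ and $Z=(\delta_{j-i,m})_{i,j\in\ZZ}$. Then $\partial Y=Z+\bar YY$, so
\[
\partial^2Y=(Z+Y\bar Y)Y-Y(Z+\bar YY)=ZY-YZ=0
\]
by periodicity. For a crossing $a$, the equation $\partial^2a=0$ is proved in Appendix~\ref{sec:slit}.
\end{proof}

\section{The doubled graph and the invariance theorem}\label{sec:invariance}
\begin{theorem}\label{thm:invariance}
If two Legendrian graphs with potential are related by Reidemeister moves and regular isotopies, then their pairs $(\cA_\cL,\cP_\cL)$ are generalized stable-tame isomorphic. In particular, their DGAs have isomorphic homology.
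\end{theorem}

The last statement follows from the first by Proposition~\ref{prop:homology}. A regular isotopy changes neither the disks nor the degrees, so it is enough to consider a single move.

\subsection{The doubled graph}
Let $\Lambda_0$ be the graph at the singular moment, and let $O$ be the singular point of its diagram. The \emph{moving strand} is the highest strand over $O$ in (II) and (III), and the strand which passes the vertex in (IV). Near $O$ it lies above everything else (the \emph{upper case}) or below everything else (the \emph{lower case}).

Rigid motions of the plane lift to contactomorphisms preserving differences in height. So we may assume that $O$ is the origin, and that near $O$ the moving strand is the $1$-jet $\{(x,F'(x),F(x))\}$ of a function $F$. Choose a smooth function $\varphi\ge0$ which is positive exactly on a short interval around $0$. We require that it have just one critical point in this interval, a nondegenerate maximum, and that it be affine with nonzero slope near $0$.

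For small $\epsilon>0$, let $\alpha_1$ and $\alpha_2$ be the $1$-jets of $F+\epsilon\varphi$ and $F-\epsilon\varphi$ over the interval. Let $\Lambda_i$ be $\Lambda_0$ with $\alpha_i$ in place of the corresponding part of the moving strand. Near $O$, the moving strand has been translated in opposite directions in the diagrams $\sL_1$ and $\sL_2$. Up to planar isotopy, these are therefore the diagrams on the two sides of the move, in an order determined by the sign of $\varphi'(0)$. Let $\cA_1$ and $\cA_2$ be their DGAs.

\begin{notation}
In the upper case, unprimed symbols $\sL,\cA,\dots$ refer to the index $1$, and primed symbols $\sL',\cA',\dots$ to the index $2$. In the lower case we reverse this convention. In (II) and (IV) we choose the sign of $\varphi'(0)$ so that $\sL'$ has the additional crossings. In (III) we take $\varphi'(0)>0$.
\end{notation}

The \emph{doubled graph} $\hat\Lambda\coloneqq\Lambda_1\cup\Lambda_2$ is a regular Legendrian graph with potential; see Figure~\ref{fig:double}. By Theorem~\ref{thm:DGA}, it has a DGA $(\hat\cA,\hat\partial)$. We use the same orientation signs in its diagram $\hat\sL$ as in $\sL_1$ and $\sL_2$.

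\begin{figure}[ht]
\begin{tikzpicture}
\draw[thick] (-2,0)--(-2.9,-1.4) (-2,0)--(-2,-1.4) (-2,0)--(-1.1,-1.4);
\draw[white,line width=5pt] (-2.75,-0.7)--(-1.25,-0.7);
\draw[thick] (-4.5,0) to[out=0,in=180] (-2.8,-0.7)--(-1.2,-0.7) to[out=0,in=180] (1.5,0.7) to[out=0,in=180] (3.5,0);
\fill[white] (0.15,0) circle (3.5pt);
\draw[thick] (-5.4,0)--(-4.5,0) to[out=0,in=180] (-2.8,0.7)--(-1.2,0.7) to[out=0,in=180] (1.5,-0.7) to[out=0,in=180] (3.5,0)--(4.4,0);
\fill (-4.5,0) circle (1.7pt) node[above] {$p$};
\fill (3.5,0) circle (1.7pt) node[above] {$q$};
\fill (-2,0) circle (1.7pt) node[above] {$v$};
\node at (0.15,0.4) {$\chi$};
\node at (-3.5,0.8) {$\alpha_1$};
\node at (-3.6,-0.8) {$\alpha_2$};
\node at (-1,-1.65) {$h_1$};
\node at (-2,-1.65) {$h_2$};
\node at (-3,-1.65) {$h_3$};
\end{tikzpicture}
\caption{The doubled graph for the move (IV), in the upper case}
\label{fig:double}
\end{figure}

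The common ends of the arcs are trivalent vertices, $p$ on the left and $q$ on the right. At both of them the clockwise order of half-edges is $h_0,h_1,h_2$, where $h_0$ lies on both $\Lambda_1$ and $\Lambda_2$, and $h_i\subset\alpha_i$ for $i=1,2$. By \eqref{eq:degree},
\[
|p_{12}|=-1,\qquad |p_{01}|=|p_{13}|=|p_{02}|=|p_{23}|=0,
\]
and likewise at $q$. The corners $p_{0i}$ and $p_{i3}$ are the two ways of passing straight through $p$ along $\sL_i$.

The arc $\alpha_1$ crosses over $\alpha_2$ at one point $\chi$. The two arcs bound two \emph{lobes}, each of area $z(\chi)=2\epsilon\max\varphi$. As $\epsilon\to0$, the regions of $\hat\sL$ outside the lobes converge to the regions of the singular diagram. So for small $\epsilon$ there is a number $\delta>z(\chi)$ which is smaller than the area of each of these regions, and smaller than the action of every crossing other than $\chi$.

Call a disk \emph{thin} if its area is at most $\delta$. The image of a disk is a union of closed regions, and the image of its interior is open and connected. Hence a thin disk lies in one closed lobe.

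\begin{lemma}\label{lem:chi}
We have $\hat\partial\chi=\pm(p_{12}-q_{12})$.
\end{lemma}
\begin{proof}
By \eqref{eq:stokes}, an admissible disk with positive corner $\chi$ is thin and has no negative corner. Its boundary therefore runs once around a lobe, so it is that lobe. Both lobes are admissible. They lie on opposite sides of the understrand at $\chi$, and $|\chi|=0$, so their signs are opposite.
\end{proof}

\subsection{Paths and restrictions}
From now on we regard $s(g)$ and $t(g)$ as edges of $\hat\Lambda$. A \emph{path} from an edge $E$ to an edge $E'$ is a word $g_1\cdots g_n$ with
\[
s(g_1)=E,\qquad t(g_r)=s(g_{r+1}),\qquad t(g_n)=E'.
\]
When $E=E'$ we allow the empty word, and denote it by $1_E$. Let $\cW(E,E')\subset\hat\cA$ be the span of these paths. Each side of a disk lies on a single edge, so $\hat\partial$ preserves $\cW(E,E')$.

The maps below are defined on each $\cW(E,E')$ separately. In particular, the constant term of $\hat\partial g$ is read as a multiple of $1_{s(g)}$. Paths are multiplied only when they are composable.

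For $i=1,2$, let $\rho_i:\cW(E,E')\to\cA_i$ be the multiplicative maps which
\begin{enumerate}
\item fix the generators of $\cA_i$;
\item send $p_{0i},p_{i3},q_{0i},q_{i3}$ to $1$, and all other generators to $0$;
\item send $1_E$ to $1$ if $E\subset\Lambda_i$, and to $0$ if $E=\alpha_{3-i}$.
\end{enumerate}

\begin{lemma}\label{lem:restriction}
We have $\rho_i\hat\partial=\partial\rho_i$.
\end{lemma}
\begin{proof}
It is enough to check generators. If $s(g)$ or $t(g)$ is $\alpha_{3-i}$, both sides vanish on $g$. If $g$ is a crossing of $\sL_i$, the disks whose words survive $\rho_i$ are exactly those with boundary in $\sL_i$ which pass straight through $p$ and $q$. These are the admissible disks of $\sL_i$. At the vertices of $\Lambda_i$ the claim is clear. At $p$, the only differentials with surviving terms are $\hat\partial p_{03}$ and $\hat\partial p_{i,i+3}$. Their images are
\[
1+\rho_i(\bar p_{0i}p_{i3})=0\qquad\text{and}\qquad 1+\rho_i(\bar p_{i3}p_{3,i+3})=0.
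\]
The same holds at $q$.
\end{proof}

\subsection{The continuation map}
We now define a graded algebra morphism $\Phi:\cA\to\cA'$ which fixes all vertex generators. Put $\phi\coloneqq\Phi\rho$ and $\phi'\coloneqq\rho'$. Under our convention on primes, these are two multiplicative maps $\phi_1,\phi_2$ from paths to $\cA'$. Define a map $K$ of degree one by
\[
K(g_1\cdots g_n)\coloneqq\sum_{r\,:\,g_r\in\{p_{12},\,q_{12}\}}(-1)^{|g_1\cdots g_{r-1}|}\,
\phi_1(g_1\cdots g_{r-1})\,\phi_2(g_{r+1}\cdots g_n).
\]
It satisfies
\begin{equation}\label{eq:K}
K(uw)=K(u)\phi_2(w)+(-1)^{|u|}\phi_1(u)K(w).
\end{equation}
For a crossing $g$ of $\sL$, we determine $\Phi(g)$ by the equation
\begin{equation}\label{eq:Phi}
\phi_1(g)-\phi_2(g)=K(\hat\partial g),\qquad\text{that is,}\qquad \Phi(g)=\rho'(g)\pm K(\hat\partial g).
\end{equation}
This is a definition by induction on action, since every letter of $\hat\partial g$ has smaller action than $g$. The same induction shows that $\Phi$ preserves degree and does not increase action. By \eqref{eq:stokes},
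\begin{equation}\label{eq:action}
\text{a disk $f$ contributes to $K(\hat\partial g)$ only words of action at most $z(g)-\area(f)$.}
\end{equation}

\begin{proposition}\label{prop:chain}
The map $\Phi$ commutes with the differentials.
\end{proposition}
\begin{proof}
For $u\in\cW(E,E')$ put
\[
D(u)\coloneqq\phi_1(u)\phi_2(1_{E'})-\phi_1(1_E)\phi_2(u).
\]
Then $D(1_E)=0$ and
\begin{equation}\label{eq:D}
D(uw)=D(u)\phi_2(w)+\phi_1(u)D(w).
\end{equation}
If $E=\alpha_2$ or $E'=\alpha_1$, then $D$ and $K$ both vanish on $\cW(E,E')$. Otherwise $D=\phi_1-\phi_2$ on $\cW(E,E')$.

We claim that $D(g)=K(\hat\partial g)$ for every generator $g$ of $\hat\cA$.
\begin{enumerate}
\item By the convention on primes, a crossing $g$ of $\sL$ has $s(g)\ne\alpha_2$ and $t(g)\ne\alpha_1$. So the claim is \eqref{eq:Phi}.
\item A crossing of $\sL'$ on $\alpha'$ has $s(g)=\alpha_2$ in the upper case, and $t(g)=\alpha_1$ in the lower case. So both sides vanish.
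\item For $g=\chi$, we have $D(\chi)=0$, and $K(\hat\partial\chi)=\pm(1-1)$ by Lemma~\ref{lem:chi}.
\item At the vertices of $\Lambda_0$ both sides vanish.
\item At $p$, and likewise at $q$, both sides vanish except for
\[
D(p_{13})=1=K(p_{12}p_{23}),\qquad D(p_{02})=-1=K(-p_{01}p_{12}).
\]
\end{enumerate}

Clearly $\Phi\partial=\partial\Phi$ on vertex generators. Let $g$ be a crossing of $\sL$, and assume this equation for all generators of smaller action. Consider the paths whose letters all have action less than $z(g)$. On these, $\phi_1$ and $\phi_2$ commute with the differentials by Lemma~\ref{lem:restriction}. Hence, by \eqref{eq:K}, the map $\partial K+K\hat\partial$ obeys the product rule \eqref{eq:D} on them. It agrees with $D$ on generators by the claim, because $K$ sends generators to constants. Therefore
\[
D=\partial K+K\hat\partial
\]
on all such paths. Apply this to $\hat\partial g$. Since $\hat\partial^2=0$, we obtain
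\[
(\phi_1-\phi_2)(\hat\partial g)=\partial K(\hat\partial g)=\partial(\phi_1-\phi_2)(g).
\]
One of $\phi_1,\phi_2$ is the chain map $\rho'$, and the other is $\Phi\rho$. Thus $\partial\Phi(g)=\Phi\rho(\hat\partial g)=\Phi(\partial g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:invariance}}
For a crossing $g'$ of $\sL'$, write $u\approx g'$ if $u=\pm g'+w$, where all letters of $w$ have action less than $z(g')$. By \eqref{eq:Phi} and \eqref{eq:action}, $\Phi(g)\approx g$ for every crossing $g$ common to $\sL$ and $\sL'$. We will obtain the same relation for the remaining crossings of $\sL'$, after stabilizing $\cA$ if necessary. Since $\Phi$ fixes the vertex generators, it matches the peripheral structures. Lemma~\ref{lem:tame}, with the crossings of $\sL'$ ordered by action, then completes the proof.

\subsubsection*{The moves {\rm(II)} and {\rm(IV)}}
Every crossing of $\sL$ is a crossing of $\sL'$. A thin disk of $\sL'$ is made of the regions of $\sL'$ contained in a lobe. These are the small bigon in (II), and the fan of $m-1$ small triangles at the $m$-valent vertex $v$ in (IV).

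In (II), let $c_2$ and $c_1$ be the positive and negative corners of the bigon. Change the sign of $c_1$, if necessary, so that the bigon contributes $c_1$ to $\partial\bar c_2$. We take $\bp=\bp_\emptyset$, $J=\{1,2\}$, and the row $c=(c_1,c_2)$.

In (IV), we take for $\bp$ the peripheral structure of $v$. Choose $J$ so that the fan extends clockwise from $h_{\min J}$ to $h_{\max J}$, which Proposition~\ref{prop:window} permits. For $i\in J$, let $c_i$ be the crossing of $\alpha'$ with $h_i$. The thin admissible disks of $\sL'$ are the triangles with corners $c_i,v_{ij},c_j$ for $i<j$ in $J$.
\begin{itemize}
\item In the upper case the positive corner is $c_j$. At each $c_i$, give orientation sign $+1$ to the side of $h_i$ which lies clockwise as seen from $v$. Then the triangle contributes $c_iv_{ij}$ to $\partial\bar c_j$. We let $c=(c_i)$ be a row.
\item In the lower case the positive corner is $c_i$. At each new crossing, give orientation sign $+1$ to the side of $\alpha'$ containing $v$. Then the triangle contributes $v_{ij}c_j$ to $\partial c_i$. We let $c=(c_i)$ be a column.
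\end{itemize}

In every case, Lemma~\ref{lem:degree} and \eqref{eq:stokes} apply to these thin disks. They show that $c$ has the degrees required in Definition~\ref{def:stabilization}, and that the actions of the $c_i$ differ by less than $\delta$. The thin disks cancel from $\nabla c$, so every word in $\nabla c$ has action less than $\min_iz(c_i)$. Corollary~\ref{cor:extension} therefore extends $\Phi$ to a DGA morphism $S_J^\pm\cA\to\cA'$ with $\Phi(e_i)\approx c_i$, as required.

\subsubsection*{The move {\rm(III)}}
We are in the upper case, and $O$ lies in the lobe at $p$. Let $a_i$ and $b_i$ be the crossings of $\alpha_i$ with the middle and the lowest strand, and let $c$ be the crossing of those two strands. Let $g$ stand for $a$ or $b$. The lower strand through $g_1$ cuts off from the lobe an admissible triangle with positive corner $g_1$ and word $p_{12}g_2$. In particular,
\[
z(g_1)<z(g_2)+\delta.
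\]
By \eqref{eq:action}, the disks which are not thin contribute to $\Phi(g_1)=K(\hat\partial g_1)$ only words of action less than $z(g_2)$.

In the word of a thin disk, each letter leads from a higher to a lower one of the four strands in the lobe. So if such a word contains $p_{12}$, it is either $p_{12}g_2$ or, when $g=b$, the word $p_{12}a_2c$. The word $p_{12}g_2$ determines the boundary curve, so it comes only from the triangle. If $p_{12}a_2c$ occurs, then $z(a_2)+z(c)<z(b_2)+\delta$. As $z(a_2)$ and $z(c)$ both exceed $\delta$, each is then less than $z(b_2)$. Hence $\Phi(a_1)\approx a_2$ and $\Phi(b_1)\approx b_2$, as required.\qed

\appendix
\section{Slit disks and the equation \texorpdfstring{$\partial^2=0$}{d2=0}}\label{sec:slit}
Fix a crossing $a$, and write
\[
\partial^2a=X_1+X_2+X_3.
\]
Here $X_1$ collects the terms in which a crossing in a word of $\partial a$ is differentiated. The sums $X_2$ and $X_3$ collect the terms in which a vertex generator is replaced by the constant term or by a quadratic term of \eqref{eq:vertex}, respectively.

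For a disk with positive corner $a$, let $\sigma_0$ be the sign of the side leaving that corner. By \eqref{eq:parity}, the Leibniz sign for differentiating a letter of its word is
\begin{equation}\label{eq:leibniz}
\sigma_0\sigma,\qquad\text{where $\sigma$ is the sign of the side arriving at that letter.}
\end{equation}

\begin{definition}
A \emph{slit disk} has the corners allowed for an admissible disk with positive corner $a$, and one more corner, the \emph{tip}. The tip lies over a midpoint and covers both sectors there. The \emph{weight} of a slit disk is
\[
\omega(f)\coloneqq\sigma_0\sigma_*P(f),
\]
where $\sigma_*$ is the sign of the side arriving at the tip, and $P(f)$ is formed by ignoring the tip.
\end{definition}

Let $\Omega$ be the total weight of all slit disks. Define $T$ in the same way, but for disks whose tip lies over a crossing and covers four quadrants. Since $z$ does not jump at a tip, \eqref{eq:stokes} holds for both kinds of disk, and both sums are finite by Lemma~\ref{lem:stokes}. We will show that
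\begin{equation}\label{eq:double count}
\Omega=T+X_1+X_2\qquad\text{and}\qquad\Omega=T-X_3,
\end{equation}
which gives $\partial^2a=0$.

\subsection{Lengthening the slit}
Let $f$ be a slit disk. The half-segment ahead of the tip lifts to an arc which runs through the interior of the domain, from the tip to a point $y$ over a node. Cut the domain along this arc. There are three cases. In each of them, regluing the half-segment recovers $f$, so cutting is a bijection onto the objects listed.

\begin{enumerate}
\item \emph{The point $y$ is interior and lies over a crossing.} We obtain the disks counted by $T$, with the same weights.

\item \emph{The point $y$ is interior and lies over a vertex.} We obtain the admissible disks with a marked corner $v_{i,i+m}$. By \eqref{eq:leibniz}, the corresponding term of $X_2$ is $\omega(f)$.

\item \emph{The point $y$ is on the boundary.} The domain falls into two disks, and each needs an upward jump of $z$. Hence $y$ lies over a crossing $b$ and not over a vertex. As $y$ covers more than one quadrant, it is flat, and the two disks have corners in adjacent quadrants at $b$. The disk without the old positive corner must receive the positive quadrant.

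We thus obtain an admissible disk $f^1$ with positive corner $a$ and a marked negative corner $b$, together with an admissible disk $f^0$ with positive corner $b$. Every such pair occurs exactly once, because a positive and a negative quadrant share exactly one half-segment. These pairs index the terms of $X_1$.

Let $\sigma$ and $\sigma'$ be the signs of the sides of $f^1$ arriving at and leaving the marked corner. Let $\eta$ be the product of the orientation signs of the two new corners. The term of $X_1$ is $\sigma_0\sigma\eta P(f)$. If the cut lies on the overstrand at $b$, then $\eta=1$ and $\sigma_*=\sigma$. If it lies on the understrand, then $\eta=(-1)^{|b|-1}$, and $\sigma_*=-\sigma'=\eta\sigma$ by \eqref{eq:parity}. In both cases the term is $\omega(f)$.
\end{enumerate}
This proves the first equation of \eqref{eq:double count}.

\subsection{Shortening the slit}
The two boundary half-segments adjacent to the tip have the same image. Their other ends are points $y_1$, before the tip, and $y_2$, after it, which lie over one node. These points are distinct. Otherwise the only corner besides the tip would arrive and leave along the same half-segment, and there would be no positive corner.

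Glue the two half-segments together. This removes the tip and merges $y_1$ and $y_2$ into one corner. A half-segment inside this corner is marked, and cutting along it recovers $f$.

If the node is a crossing, then $y_1$ and $y_2$ are not both corners. Otherwise they would cover adjacent quadrants, so $f$ would have both a positive and a negative corner at $a$, contrary to \eqref{eq:stokes}. Three cases remain.

\begin{enumerate}
\item \emph{The node is a crossing, and both points are flat.} We obtain the disks counted by $T$, with the same weights.

\item \emph{The node is a vertex.} The corners $y_1$ and $y_2$ are labeled $v_{ik}$ and $v_{kj}$. We obtain the admissible disks with a marked corner $v_{ij}$ and an integer $k$ with $i<k<j$. These index the terms of $X_3$. Let $\sigma$ be the sign of the side arriving at $y_1$. Since $\sigma\sigma_*=(-1)^{|v_{ik}|}$, the corresponding term is
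\[
\sigma_0\sigma(-1)^{|v_{ik}|-1}P(f)=-\omega(f).
\]

\item \emph{The node is a crossing $c$, and exactly one point is flat.} The merged corner covers three quadrants, and it can be cut along either of its two interior half-segments. This pairs each slit disk $f$ in which $y_2$ is the corner with a slit disk $f'$ in which $y_1$ is the corner. The two corners cover opposite quadrants. So they are both positive or both negative, and $P(f')=(-1)^{|c|-1}P(f)$.

Let $\sigma$ and $\sigma'$ be the signs of the sides arriving at and leaving this corner of $f$. For $f'$ they are $-\sigma$ and $-\sigma'$. Hence $\sigma_*(f)=-\sigma$ and $\sigma_*(f')=-\sigma'$. If the corner is negative, then $\sigma\sigma'=(-1)^{|c|}$ and $\sigma_0(f')=\sigma_0(f)$. If it is positive, then $\sigma\sigma'=(-1)^{|c|-1}$ and $\sigma_0(f')=-\sigma_0(f)$. In both cases $\omega(f')=-\omega(f)$, so these disks cancel.
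\end{enumerate}
This proves the second equation of \eqref{eq:double count}, and completes the proof of Theorem~\ref{thm:DGA}.\qed

\end{document}
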